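# A generic covering theorem for iterated orbit operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each pseudovariety of monoids $\mathbf V$ yields an operator on classes of regular languages. It sends a class $\mathcal C$ to the class of languages whose $\mathcal C$-orbits lie in $\mathbf V$, that is, to the Mal'cev product $\mathsf L\mathbf V ⓜ \mathcal C$. Generalized unary temporal logic, its pure-future and pure-past fragments, unambiguous polynomial closure and star-free closure are instances. We prove a transfer theorem for *covering* that holds for every $\mathbf V$. If $\mathsf L\mathbf V$ has decidable covering, then so does $\mathsf L\mathbf V ⓜ \mathcal C$, for every class $\mathcal C$ built from a finite one by any sequence of admissible orbit operators. The admissible operators include the three temporal ones and those of all effectively locally finite pseudovarieties. We also give a language-theoretic characterization of $\mathsf L\mathbf V ⓜ \mathcal C$ for all $\mathbf V$ and all prevarieties $\mathcal C$.

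## 1 Introduction

**Context.** Many classes of regular languages are obtained by applying an operator to a simpler class. Deciding membership in the output usually requires more than deciding membership in the input. This explains the role of two stronger problems, *separation* and *covering* [9]. In algebraic terms, covering is the computation of pointlike sets.

**Orbit operators.** Place and Zeitoun [7] studied the operator $\mathcal C\mapsto\mathrm{TL}(\mathcal C)$, given by unary temporal logic, or two-variable first-order logic, with infix tests in $\mathcal C$. They showed that a language is in $\mathrm{TL}(\mathcal C)$ exactly when certain monoids inside its syntactic monoid, the $\mathcal C$-*orbits*, belong to $\mathbf{DA}$. With $\mathscr L$-trivial or $\mathscr R$-trivial orbits, one gets the pure-future and pure-past fragments $\mathrm{FL}(\mathcal C)$ and $\mathrm{PL}(\mathcal C)$. Trivial orbits give unambiguous polynomial closure [10], and aperiodic orbits give star-free closure [11]. Any pseudovariety $\mathbf V$ may be used in this way, and the resulting operator is the Mal'cev product with $\mathsf L\mathbf V$.

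Such a characterization consumes a separation algorithm and returns only a membership algorithm, so it cannot be applied twice. The conclusion of [7] asks for separation algorithms, and for language-theoretic definitions of the three temporal operators.

**Earlier work.** Covering has so far been solved for one operator at a time. Examples are unambiguous closure and star-free closure over finite bases [10, 11]. The closest result is in [8]: it solves covering for $\mathrm{TL}(\mathrm{TL}(\{\emptyset,A^*\}))$, using covering for $\mathsf L\mathbf{DA}$ as a subprocedure. A recent preprint [17] treats all levels of the dot-depth hierarchy. Its operator is not an orbit operator, and we do not use it. On the language side, Mal'cev products have been described for particular left factors, notably locally trivial [6] and aperiodic [15] semigroups.

**Contributions.** Our main result, Theorem 7, concerns the classes
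$$\mathsf L\mathbf V_n ⓜ(\cdots ⓜ(\mathsf L\mathbf V_1 ⓜ\mathcal C_0)\cdots),\qquad \mathcal C_0\text{ finite}.$$
It states that they have decidable covering under two hypotheses. The outermost factor $\mathsf L\mathbf V_n$ has decidable covering, and is otherwise *arbitrary*. The inner pseudovarieties are *admissible*. This includes $\mathbf{DA}$, $\mathbf R$, $\mathbf L$ and every effectively locally finite pseudovariety, in any order. To our knowledge, the theorem is new already for $n=1$. Among its instances are all compositions of the three operators of [7].

Our second result, Theorem 6, describes $\mathsf L\mathbf V ⓜ\mathcal C$ as a closure under one operation on languages, for all $\mathbf V$ and $\mathcal C$.

The proofs borrow several ideas. Compressing factors along the $\mathscr J$-order comes from [7]. Iterated power sets come from the theory of covering [4, 9]. Bounding windows by pumping comes from the delay theorems of Tilson [16] and Steinberg [13], and we choose where to pump as in Krieger's marker lemma [5]. The new point is to optimize all levels simultaneously, in a problem general enough that one level can be removed at a time.

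**Organization of the paper.** Sections 2 and 3 fix terminology and present orbit operators. Section 4 develops the common tools. Section 5 gives the language-theoretic characterization, and Section 6 the covering theorem.

## 2 Preliminaries

**Classes.** Alphabets are finite and, unless stated otherwise, languages are subsets of $A^+$. A *prevariety* is a Boolean algebra of regular languages closed under quotients. A map from $A^+$ to a finite set is a $\mathcal C$-*map* if all its level sets belong to $\mathcal C$. We say that $g$ *determines* $h$ if $g(u)=g(v)$ implies $h(u)=h(v)$.

**Semigroups.** Morphisms are onto finite semigroups, except for substitutions $B^+\to A^+$. We extend $\eta:A^+\to N$ by $\eta(\varepsilon)=1$, where $1$ is a new identity, and write $N^1=N\cup\{1\}$. A $\mathcal C$-*morphism* is a morphism that is a $\mathcal C$-map. The *syntactic morphism* of a map $g$ identifies $u$ and $v$ when $g(xuy)=g(xvy)$ for all $x,y\in A^*$. If $g$ is a $\mathcal C$-map for a prevariety $\mathcal C$, then so is its syntactic morphism.

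We use two standard facts about finite semigroups [12].

- If $s\mathrel{\mathscr J}t$ and $s\leqslant_{\mathscr R}t$, then $s\mathrel{\mathscr R}t$. The dual holds for $\mathscr L$.
- If $p$, $q$ and $pq$ are $\mathscr J$-equivalent, there is an idempotent $e$ with $p\mathrel{\mathscr L}e\mathrel{\mathscr R}q$.

We write $\mathbf I$, $\mathbf{Sl}$, $\mathbf R$, $\mathbf L$ for the pseudovarieties of trivial, idempotent commutative, $\mathscr R$-trivial and $\mathscr L$-trivial monoids. For a pseudovariety of monoids $\mathbf V$, the pseudovariety $\mathsf L\mathbf V$ consists of the semigroups $S$ with $eSe\in\mathbf V$ for all idempotents $e$. The pseudovarieties $\mathbf K$ and $\mathbf D$ are defined by $es=e$ and by $se=e$, for $e$ idempotent. A pseudovariety also stands for the class of languages it recognizes. Recall that a monoid belongs to $\mathbf V$ if it is a quotient of a subsemigroup of a member of $\mathbf V$.

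**Decision problems.** The $\mathcal C$-*covering* problem takes regular languages $L_1,\dots,L_r$ as input. It asks for the existence of a $\mathcal C$-map none of whose level sets meets all of them. For Boolean algebras this is the problem of [9]. The case $r=2$ is separation, which subsumes membership. When $\mathcal C$ is a pseudovariety, the alphabet is part of the input.

## 3 Orbit operators

A *fiber* of a morphism $\eta$ is a set $\eta^{-1}(f)$ with $f$ idempotent. Let $\mathbf U$ be a pseudovariety of semigroups. A morphism $\mu$ is $\mathbf U$-*over* $\eta$ if $\mu(F)\in\mathbf U$ for every fiber $F$ of $\eta$. This property is preserved by products and quotients of $\mu$, and by refining $\eta$.

For a prevariety $\mathcal C$, let $\mathbf U ⓜ\mathcal C$ consist of the languages recognized by a morphism that is $\mathbf U$-over some $\mathcal C$-morphism. It is a prevariety containing $\mathcal C$, and each of its morphisms is $\mathbf U$-over a $\mathcal C$-morphism. When $\mathcal C$ is a pseudovariety, this is the usual Mal'cev product.

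By definition, $\mu$ is $\mathsf L\mathbf V$-over $\eta$ if and only if $\mu(zFz)\in\mathbf V$ for every fiber $F$ and every $z\in F$ with $\mu(z)$ idempotent. In this test, $z$ may be replaced by any of its powers.

Let us relate this to [7], where languages are subsets of $A^*$. Let $\alpha$ be the syntactic morphism of such a language. A pair $(s,t)$ is a $\mathcal C$-*pair* if $\alpha^{-1}(s)$ is not $\mathcal C$-separable from $\alpha^{-1}(t)$. The $\mathcal C$-*orbit* of an idempotent $e$ is the monoid $\{ete\mid (e,t)\text{ is a }\mathcal C\text{-pair}\}$.

**Lemma 1.** *Let $\mathcal C$ be a prevariety over $A^*$ containing $\{\varepsilon\}$. All $\mathcal C$-orbits of a regular language $L$ belong to $\mathbf V$ if and only if $L\setminus\{\varepsilon\}\in\mathsf L\mathbf V ⓜ\mathcal C$.*

*Proof.* We use two facts from [7, Section 3]. First, there is a $\mathcal C$-morphism $\eta$ such that $(\alpha(u),\alpha(v))$ is a $\mathcal C$-pair whenever $\eta(u)=\eta(v)$. For a fiber $F$ of $\eta$ and an idempotent $e\in\alpha(F)$, the monoid $e\alpha(F)e$ is then contained in the orbit of $e$. Second, for every $\mathcal C$-morphism $\eta$, the orbit of $e$ is contained in $\alpha(F)$ for some fiber $F$, hence in $e\alpha(F)e$. Since $\{\varepsilon\}\in\mathcal C$, we may assume that $\{\varepsilon\}$ is a fiber, and the lemma follows. ∎

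**Lemma 2.** *If $\nu$ is $\mathsf L\mathbf V$-over $\mu$ and $\mu$ is $\mathsf L\mathbf I$-over $\eta$, then $\nu$ is $\mathsf L\mathbf V$-over $\eta$. Hence $\mathsf L\mathbf V ⓜ\mathcal C'=\mathsf L\mathbf V ⓜ\mathcal C$ whenever $\mathcal C\subseteq\mathcal C'\subseteq\mathsf L\mathbf I ⓜ\mathcal C$.*

*Proof.* Take $z$ in a fiber $F$ of $\eta$, with $\nu(z)$ and $\mu(z)$ idempotent. Then $zFz$ lies in the fiber $F'$ of $\mu$ that contains $z$. So $\nu(zFz)$ is a submonoid of $\nu(zF'z)\in\mathbf V$. ∎

## 4 Towers and parsings

### 4.1 Towers

We shall replace factors of a word by letters. Two such letters may be distinguishable at one level and not at the level below. The next definition accounts for this.

A *tower* over $A$ consists of:

- a morphism $\eta:A^+\to N$, its *base*;
- pseudovarieties $\mathbf U_1,\dots,\mathbf U_n$, its *operators*, each equal to $\mathbf K$, to $\mathbf D$ or to some $\mathsf L\mathbf V$;
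- equivalences $\sim_1,\dots,\sim_n$ on $A$, each refining the previous one, with $\eta$ constant on $\sim_1$-classes.

We extend $\sim_i$ letter by letter to words of equal length. The *levels* of the tower are prevarieties $\mathcal C_0\subseteq\dots\subseteq\mathcal C_n$. The class $\mathcal C_0$ consists of the languages recognized by $\eta$. The class $\mathcal C_i$ consists of the $\sim_i$-saturated languages of $\mathbf U_i ⓜ\mathcal C_{i-1}$. The tower is *local* if $\mathbf U_i=\mathsf L\mathbf V_i$ for all $i$.

Every operator contains the nilpotent semigroups. So for $i\geq1$, a $\sim_i$-invariant map that is constant on all long words is a $\mathcal C_i$-map.

A *resolution* is a sequence $\mu_0=\eta,\mu_1,\dots,\mu_n$ in which $\mu_i$ is a $\mathcal C_i$-morphism that is $\mathbf U_i$-over $\mu_{i-1}$. Given $\mathcal C_i$-maps $g_i$, some resolution has $\mu_i$ determining $g_i$ for all $i\geq 1$: choose the $\mu_i$ from the top down.

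### 4.2 Transducers

A *transducer* from $A$ to $B$ is given by a morphism $\lambda:A^+\to\Lambda$, a set $\mathit{Cut}\subseteq\Lambda^1\times\Lambda^1$, and maps $\theta_{l,r}:A^+\to B^+$ for $l,r\in\Lambda^1$.

In the *context* $(l,r)$, a factorization $w=w'w''$ with $w',w''\in A^*$ is a *cut* if $(l\lambda(w'),\lambda(w'')r)\in\mathit{Cut}$. The cuts split $w$ into nonempty *blocks*. We obtain $\varphi_{l,r}(w)$ by replacing each block $y$, where $w=xyx'$, with $\theta_{l\lambda(x),\lambda(x')r}(y)$. We write $\varphi=\varphi_{1,1}$. At a cut with $w',w''$ nonempty,
$$\varphi_{l,r}(w'w'')=\varphi_{l,\lambda(w'')r}(w')\,\varphi_{l\lambda(w'),r}(w'').\tag{1}$$

The transducer is *uniform* for $\eta$ if the following holds for every fiber $F$ of $\eta$ and every $z\in F$ with $e=\lambda(z)$ idempotent: if some word of $F$ has a cut in a context $(le,er)$, then so does $z$. This is automatic when blocks have bounded length, because a high power of $z$ then has a cut.

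**Lemma 3.** *Consider local towers over $A$ and over $B$ with the same operators. Let $\eta$, $\sim_i$, $\mathcal C_i$ refer to the first, and let $(\mu_i)$ be a resolution of the second. Assume that a transducer from $A$ to $B$ satisfies:*

1. *$\lambda$ is $\sim_1$-invariant and $\mathsf L\mathbf I$-over $\eta$, and the transducer is uniform for $\eta$;*
2. *every $\mu_0\circ\varphi_{l,r}$ is an $(\mathsf L\mathbf I ⓜ\mathcal C_0)$-map;*
3. *every $\mu_i\circ\theta_{l,r}$ with $i\geq1$ is a $\mathcal C_i$-map.*

*Then every $\mu_i\circ\varphi_{l,r}$ with $i\geq1$ is a $\mathcal C_i$-map.*

*Proof.* We use induction on $i$. Let $g=\mu_i\circ\varphi_{l,r}$. Its level sets are regular, since an automaton can guess the $\lambda$-values of suffixes. It is $\sim_i$-invariant by (1) and (3) of the statement. Let $\gamma$ be its syntactic morphism.

By the hypotheses and induction, there are a $\mathcal C_{i-1}$-morphism $\eta^*$ determining $\eta$ and morphisms $\xi,\nu$ such that:

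- $\xi$ determines all maps $\mu_{i-1}\circ\varphi_{l',r'}$ and is $\mathsf L\mathbf I$-over $\eta^*$;
- $\nu$ determines all maps $\mu_i\circ\theta_{l',r'}$ and is $\mathsf L\mathbf V_i$-over $\eta^*$.

We show that $\gamma$ is $\mathsf L\mathbf V_i$-over $\eta^*$. Take $z$ in a fiber $F$ of $\eta^*$, with idempotent images under $\gamma,\lambda,\xi,\nu$. Let $e=\lambda(z)$. For $u\in F$ we have $\lambda(zuz)=e$ and $\xi(zuz)=\xi(z)$. Fix $x,y\in A^*$ and consider the context $(l\lambda(x)e,\ e\lambda(y)r)$.

*First case: $z$ has no cut in this context.* By uniformity, neither does $zuz$ for $u\in F$. So in $xz\cdot zuz\cdot zy$, the factor $zuz$ lies inside one block. The rest of that block, the other blocks and all their contexts are independent of $u$. Thus $g(xz\cdot zuz\cdot zy)$ is determined by $\nu(zuz)$.

*Second case: $z=z'z''$ is a cut.* Let $l_0=l\lambda(x)e\lambda(z')$ and $r_0=\lambda(z'')e\lambda(y)r$. Define $\psi(u)=\varphi_{l_0,r_0}(z''zuzz')$. By Equation (1), there are words $p,q$ such that, for all $u_1,\dots,u_h\in F$,
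$$\varphi_{l,r}(xz^3u_1z^3\cdots u_hz^3y)=p\,\psi(u_1)\cdots\psi(u_h)\,q.$$
Likewise, $\psi(u)\psi(v)=\psi(uz^3v)$. As $\xi(zuz)=\xi(z)$, the element $\mu_{i-1}(\psi(u))$ is independent of $u$, hence idempotent. Therefore $\mu_i(\psi(F))\in\mathsf L\mathbf V_i$. Let $e_\psi$ be the idempotent power of $\mu_i(\psi(z))$, and let $\hat\psi(u)=e_\psi\,\mu_i(\psi(u))\,e_\psi$. The map $\hat\psi$ takes its values in a monoid of $\mathbf V_i$.

Only finitely many maps $\psi$ arise as $x,y$ vary. The product $\gamma(zu_1z)\cdots\gamma(zu_hz)$ is unchanged when copies of $z$ are inserted around the $u_j$. By the two cases, it is therefore determined by $\prod_j\nu(zu_jz)$ and the products $\prod_j\hat\psi(u_j)$. So $\gamma(zFz)$ is a quotient of a subsemigroup of a finite product of members of $\mathbf V_i$. ∎

### 4.3 Parsing along an ideal

Let $\eta:A^+\to N$ be a morphism and $I$ an ideal of $N$. In a word $xay$, the displayed letter $a$ is *marked* if some prefix $v\in A^*$ of $y$ satisfies $\eta(av)\in I$ and $\eta(v)\notin I$. A factor with value in $I$ contains a marked letter, namely the first letter of one of its shortest factors with value in $I$.

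The *blocks* of a word are its marked letters and its maximal unmarked factors. They all belong to
$$Y=A\cup\eta^{-1}(N\setminus I).$$
Let $\beta$ be a map from $Y$ to a finite set. We obtain $\mathrm{parse}(w)$ by replacing each block $y$, where $w=xyx'$, with the *token* $(\eta(x),\beta(y),\eta(x'))$. This is a word over $B=N^1\times\beta(Y)\times N^1$.

Suppose now that $\eta$ is the base of a local tower and that $\beta=(\beta_1,\dots,\beta_n,\alpha)$. Here $\beta_i$ has its level sets in $\mathcal C_i$, $\beta_1$ determines $\eta$, and $\alpha$ is any morphism. Write $\eta(b)$ for the value of the blocks described by a token $b$. The *derived tower* over $B$ has trivial base and the same operators. Two tokens are $\sim'_i$-equivalent if they agree on the outer coordinates and on $\beta_1,\dots,\beta_i$. We denote its levels by $\mathcal C'_i$.

**Lemma 4.** *If $g$ is a $\mathcal C'_i$-map with $i\geq 1$, then $g\circ\mathrm{parse}$ is a $\mathcal C_i$-map.*

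*Proof.* Let $\pi(y)$ be the set of $\mathscr R$-classes of the values of the prefixes of $y$. Whether $a$ is marked in $xay$ depends only on $\eta(a)$ and $\pi(y)$. For $a\in A$ and $y\in A^*$, let $\lambda(ay)$ record $\eta(a)$, $\eta(y)$, $\pi(y)$ and the value of the last letter of $ay$. This defines a $\sim_1$-invariant morphism. It is $\mathsf L\mathbf I$-over $\eta$, because $\lambda(z^2uz^2)=\lambda(z^2)$ when $z,u$ lie in a common fiber.

Hence $\mathrm{parse}$ is computed by a transducer based on $\lambda$, which cuts on both sides of each marked letter. On words outside $Y$, let $\theta_{l,r}$ output a fixed token. Conditions 2 and 3 of Lemma 3 hold for every resolution of the derived tower. It remains to check uniformity for a fiber $F=\eta^{-1}(f)$.

If $f\in I$, every $z\in F$ contains a marked letter, so it has a cut.

Suppose that $f\notin I$. For $z,u\in F$, we claim that no letter of the middle factor of $xz\cdot zuz\cdot zy$ is marked. This shows that $u$ has no cut in a context $(le,er)$. Such a letter $a$ is followed by $tzy$, where $x_0atz\in F$ for some $x_0$. Let $v$ be a prefix of $tzy$ with $\eta(av)\in I$. Factors of words of $F$ have values outside $I$, so $v=tzy'$ for some $y'$. Then
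$$\eta(v)=\eta(t)\,f\,\eta(y')=\eta(tx_0)\,\eta(av)\in I.$$
So $a$ is not marked. ∎

We need a converse for the following ideals. For $s\in N$, let $I_s$ be the set of elements that are not strictly $\mathscr J$-above $s$.

**Lemma 5.** *Let $I=I_s$ and $X=\eta^{-1}(s)$. Let $(\mu_i)$ be a resolution of the tower. Let $\sigma:B^+\to A^+$ be a substitution such that $\eta(\sigma(b))=\eta(b)$ for all tokens $b$, and such that each $\mu_i\circ\sigma$ is $\sim'_i$-invariant. Then, for $i\geq 1$, the map $\mu_i\circ\sigma$ agrees with a $\mathcal C'_i$-map on $\mathrm{parse}(X)$.*

*Proof.* Let $J$ be the $\mathscr J$-class of $s$ and $d=2|N|+2$.

*Any $d$ consecutive blocks of a word of $X$ have their value in $J$.* Let $t_1at_2$ be a factor with value outside $I$, in which $a$ is marked. The witness $v$ for $a$ must extend $t_2$. So $\eta(at_2)\mathrel{\mathscr L}\eta(t_2)$ would give $\eta(v)\in I$, which is false. The values of the suffixes of the factor thus drop strictly in the $\mathscr L$-order at each marked letter, and there are at most $|N|$ such letters. Now $d$ consecutive blocks contain more than $|N|$ marked letters. Their value lies in $I$ and is $\mathscr J$-above $s$, so it lies in $J$.

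Let $\Omega=\{(p,q)\in J^2\mid pq=s\}$. If $\Omega$ is empty, all words of $\mathrm{parse}(X)$ are shorter than $2d$, and the lemma is clear. Assume that it is not.

An *arrow* from $(p,q)$ to $(p',q')$ is an element $x\in N$ with $px=p'$ and $q=xq'$. Arrows compose.

*Between any two elements of $\Omega$, exactly one arrow lies in $J$.* Take an idempotent $e$ with $p\mathrel{\mathscr L}e\mathrel{\mathscr R}q$, and write $e=kp$. Since $p\mathrel{\mathscr R}s\mathrel{\mathscr R}p'$ and $pkp=p$, we have $pkp'=p'$. Also $kp'q'=kpq=q$. So $kp'$ is an arrow, and it lies in $J$. Conversely, an arrow $x\in J$ satisfies $x\mathrel{\mathscr R}q\mathrel{\mathscr R}e$, whence $x=ex=kp'$.

We now modify $\sigma$ so that it behaves well on all token words. Call a word *legal* if it is $\sim'_1$-equivalent to a factor of a word of $\mathrm{parse}(X)$. To each gap with at least $d$ tokens on both sides, we attach an element of $\Omega$. If the $2d$ surrounding tokens form a legal word and the token before the gap is $b=(p,c,q)$, we attach $(p\eta(b),q)$. Otherwise we attach a fixed element.

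A token is *inner* if it has at least $d$ tokens on each side. An inner token is *faulty* if the $2d+1$ tokens centered on it do not form a legal word. Let $\chi$ be the transducer that cuts everywhere and replaces each non-faulty token $b$ by $\sigma(b)$. It replaces a faulty token by a fixed word whose value is the arrow of $J$ between the elements attached to its two gaps. Its morphism $\lambda$ records the $\sim'_1$-classes of the first and last $d$ tokens, and its output maps are constant on words of length at least two.

The output of every inner token has as value an arrow between the elements attached to its gaps. The output of $d$ consecutive inner tokens has its value in $J$: either one of them is faulty, or they form a legal word. By uniqueness of arrows in $J$, for $|w|\geq3d$ the value $\eta(\chi_{l,r}(w))$ depends only on $l$, $r$ and the first and last $2d$ tokens of $w$.

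So Lemma 3 applies, from the derived tower to the original one, and $\mu_i\circ\chi$ is a $\mathcal C'_i$-map. Finally, $\chi=\sigma$ on $\mathrm{parse}(X)$. ∎

## 5 Language-theoretic characterization

A class $\mathcal D$ is *closed under $(\mathcal C,\mathbf V)$-parsing* if $\mathrm{parse}^{-1}(H)\in\mathcal D$ whenever:

- the parsing uses a $\mathcal C$-morphism, any ideal, and a labeling $\beta$ whose level sets lie in $\mathcal D$;
- $H$ is an $\mathsf L\mathbf V$-language of tokens.

Thus the places where a word is cut depend only on $\mathcal C$, while the labels of the blocks may use languages already built.

**Theorem 6.** *For every prevariety $\mathcal C$ and every pseudovariety of monoids $\mathbf V$, the class $\mathsf L\mathbf V ⓜ\mathcal C$ is the least Boolean algebra that contains $\{a\}$ for all $a\in A$ and is closed under $(\mathcal C,\mathbf V)$-parsing.*

By Lemma 1, the cases $\mathbf V=\mathbf{DA},\mathbf L,\mathbf R$ define $\mathrm{TL}(\mathcal C)$, $\mathrm{FL}(\mathcal C)$ and $\mathrm{PL}(\mathcal C)$ when $\{\varepsilon\}\in\mathcal C$.

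*Proof.* We use towers with the single operator $\mathsf L\mathbf V$, in which $\sim_1$ is equality. Refining $\eta$ and lifting the ideal leaves the blocks unchanged and refines the tokens. So Lemma 4 shows that $\mathsf L\mathbf V ⓜ\mathcal C$ is closed under parsing. It also contains the languages $\{a\}$.

Conversely, let $\mathcal D$ be a Boolean algebra with the stated properties. Let $\mu$ be $\mathsf L\mathbf V$-over a $\mathcal C$-morphism $\eta:A^+\to N$. With $I=N$ and $\beta$ the identity on letters, the first token of $\mathrm{parse}(w)$ determines $\eta(w)$. Hence $\eta^{-1}(s)\in\mathcal D$ for all $s$.

We show that $\eta^{-1}(s)\cap\mu^{-1}(t)\in\mathcal D$ for all $t$, by descending induction on the $\mathscr J$-class of $s$. Parse along $I_s$, with $\beta$ equal to the identity on letters and to $(\mu,\eta)$ on longer words of $Y$. Its level sets lie in $\mathcal D$ by induction. Let $\sigma$ send each token to a word with the corresponding label, so that $\mu\circ\sigma\circ\mathrm{parse}=\mu$. Lemma 5 gives an $\mathsf L\mathbf V$-language $H$ such that
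$$\eta^{-1}(s)\cap\mu^{-1}(t)=\eta^{-1}(s)\cap\mathrm{parse}^{-1}(H).\qquad∎$$

## 6 Covering

### 6.1 Statement

A pseudovariety is *effectively locally finite* if it has decidable membership and the size of its $r$-generated members is bounded by a computable function of $r$. Every pseudovariety generated by one finite monoid is an example.

We call $\mathbf V$ *admissible* if it is effectively locally finite, or if $\mathsf L\mathbf V=\mathbf Z ⓜ\mathsf L\mathbf W$ with $\mathbf Z\in\{\mathbf K,\mathbf D,\mathsf L\mathbf I\}$ and $\mathbf W$ effectively locally finite. The pseudovarieties $\mathbf R$, $\mathbf L$ and $\mathbf{DA}$ are admissible, by the known equalities
$$\mathsf L\mathbf R=\mathbf K ⓜ\mathsf L\mathbf{Sl},\qquad \mathsf L\mathbf L=\mathbf D ⓜ\mathsf L\mathbf{Sl},\qquad \mathsf L\mathbf{DA}=\mathsf L\mathbf I ⓜ\mathsf L\mathbf{Sl}.$$
These follow from the locality of $\mathbf R$ and $\mathbf{DA}$ [14, 1]; see [2] for a general treatment.

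**Theorem 7.** *Let $\mathcal C_0$ be a finite prevariety and let $\mathcal C_i=\mathsf L\mathbf V_i ⓜ\mathcal C_{i-1}$ for $1\leq i\leq n$. Assume that $\mathbf V_1,\dots,\mathbf V_{n-1}$ are admissible. Assume also that $\mathsf L\mathbf V_n$ has decidable covering, or that $\mathbf V_n$ is admissible. Then $\mathcal C_n$ has decidable covering, uniformly in $A$ and $\mathcal C_0$.*

The hypothesis on $\mathbf V_n$ cannot be dropped: for $n=1$ and $\mathcal C_0$ trivial, $\mathcal C_1$ is the class of $\mathsf L\mathbf V_1$-languages.

### 6.2 Application to classical operators

On a fixed alphabet, a locally finite pseudovariety is a finite prevariety. This gives the algebraic form of the theorem.

**Corollary 8.** *Let $\mathbf W$ be an effectively locally finite pseudovariety of semigroups, and let $\mathbf V_1,\dots,\mathbf V_m$ be admissible, with $m\geq0$. If $\mathsf L\mathbf V$ has computable pointlike sets, then so does*
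$$\mathsf L\mathbf V ⓜ(\mathsf L\mathbf V_m ⓜ(\cdots ⓜ(\mathsf L\mathbf V_1 ⓜ\mathbf W)\cdots)).$$

By Steinberg's delay theorem [13], the hypothesis holds whenever $\mathbf V$ has computable pointlike sets and $\mathsf L\mathbf V=\mathbf V*\mathbf D$. It also holds for aperiodic monoids [4], and for the monoids whose subgroups lie in a given decidable pseudovariety of groups [3]. The inner factors may, for instance, all equal $\mathsf L\mathbf{Sl}$, the pseudovariety of locally testable languages.

Lemma 1 and the orbit characterizations of [7, 10, 11] give the logical form.

**Corollary 9.** *Start from a finite prevariety containing $\{\varepsilon\}$. Apply $\mathrm{TL}$, $\mathrm{FL}$, $\mathrm{PL}$ and $\mathrm{UPol}$ finitely many times in any order, and optionally finish with star-free closure. The resulting class has decidable covering, separation and membership.*

Hierarchies over the basis $\{\emptyset,A^*\}$ are covered from level two on. Indeed, applying $\mathrm{TL}$, $\mathrm{FL}$ or $\mathrm{PL}$ to this basis gives a class between the finite class $\mathrm{AT}$ of alphabet testable languages and $\mathsf L\mathbf I ⓜ\mathrm{AT}$. By Lemma 2, the next operator may be applied to $\mathrm{AT}$ instead.

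### 6.3 Proof of Theorem 7

Fix a tower and a morphism $\alpha:A^+\to M$. A *chain* on $X\subseteq A^+$ is a tuple $(\kappa_1,\dots,\kappa_n)$ of maps from $X$ to finite sets, where $\kappa_i$ has its level sets in $\mathcal C_i$. It is $\alpha$-*optimal* if, for every resolution $(\mu_i)$, there is a map $\rho:X\to A^+$ such that
$$\alpha\circ\rho=\alpha\qquad\text{and}\qquad\kappa_i\text{ determines }\mu_i\circ\rho\ \text{ for all }i\geq 1.$$
The same then holds with arbitrary $\mathcal C_i$-maps in place of the $\mu_i$. It is essential that one map $\rho$ serves all levels. Optimality is preserved by restricting or refining a chain, by coarsening $\alpha$, and by taking unions over disjoint sets.

**Proposition 10.** *Let $\mathbf V_1,\dots,\mathbf V_n$ be as in Theorem 7. Given $\alpha$ and a local tower with operators $\mathsf L\mathbf V_1,\dots,\mathsf L\mathbf V_n$, one can compute an $\alpha$-optimal chain on $A^+$.*

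This implies Theorem 7. Let all $\sim_i$ be equality, and let $\alpha$ recognize $L_1,\dots,L_r$. If no level set of $\kappa_n$ meets all these languages, the answer is positive. Otherwise, for every $\mathcal C_n$-map, $\rho$ sends the witnesses into a single level set of that map, and the answer is negative.

The proof of Proposition 10 alternates two reductions. Step 1 makes the base trivial without changing the operators. Step 2 shows that, over a trivial base, the first level can be cut down to a computable finite part, which becomes the new base. Step 3 handles the extra operator that Step 2 leaves behind for pseudovarieties such as $\mathbf R$. Resolutions and the maps $\rho$ appear only in correctness arguments and are never computed.

Steps 2 and 3 use the following tool. Put $\tau_{n+1}=\alpha$ and $\tau_i(w)=\{\tau_{i+1}(w')\mid w'\sim_iw\}$. The $\sim_i$-class of a product is the product of the classes, so each $\tau_i$ is a computable morphism into an iterated power semigroup. We call $\tau=\tau_1$ the *type morphism*.

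**Lemma 11.** *If $\tau(w)=\tau(w^\circ)$, there is a map $\theta$ from the $\sim_1$-class of $w$ to that of $w^\circ$ which preserves $\alpha$ and sends $\sim_i$-equivalent words to $\sim_i$-equivalent words, for all $i$.*

*Proof.* Regard $\sim_{n+1}$ as equality. Suppose that a $\sim_i$-class has been assigned an image class with the same $\tau_i$. Each of its $\sim_{i+1}$-subclasses can then be assigned a subclass of the image with the same $\tau_{i+1}$. Proceed from $i=1$ to $i=n$. ∎

#### Step 1: removing the base

**Proposition 12.** *Computing optimal chains for local towers reduces to the same problem for local towers with trivial base and the same operators.*

*Proof.* We may assume that $\alpha$ determines the base $\eta$. We compute an optimal chain on $X=\eta^{-1}(s)$ by descending induction on the $\mathscr J$-class of $s$.

Let $I=I_s$. Induction gives an optimal chain on $\eta^{-1}(N\setminus I)$. On one-letter words, the $\sim_i$-classes form an optimal chain. Together they give an optimal chain $(\beta_1,\dots,\beta_n)$ on $Y$, and we may assume that $\beta_1$ determines $\eta$. Parse with $\beta=(\beta_1,\dots,\beta_n,\alpha)$.

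Let $\alpha'$ be a morphism on $B^+$ that recognizes the computable regular language $\mathrm{parse}(X)$ and determines the product of the $\alpha$-components of the tokens. Compute an $\alpha'$-optimal chain $(\kappa'_i)$ for the derived tower, and let $\kappa_i=\kappa'_i\circ\mathrm{parse}$ on $X$. This is a chain by Lemma 4.

To prove optimality, fix a resolution $(\mu_i)$, and let $\rho_0$ be the corresponding map for $(\beta_i)$. For each token $b$, choose $y\in Y$ with the label of $b$, and set $\sigma(b)=\rho_0(y)$. Then $\sigma$ satisfies the hypotheses of Lemma 5. We get $\mathcal C'_i$-maps $g_i$ that agree with $\mu_i\circ\sigma$ on $\mathrm{parse}(X)$.

Let $\rho'$ be the map for $(\kappa'_i)$ and $(g_i)$. It sends $\mathrm{parse}(X)$ into itself. Hence $\rho=\sigma\circ\rho'\circ\mathrm{parse}$ preserves $\alpha$, and $\kappa_i$ determines $\mu_i\circ\rho=g_i\circ\rho'\circ\mathrm{parse}$. ∎

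#### Step 2: bounding the windows

Consider a local tower with trivial base, and an effectively locally finite pseudovariety $\mathbf W$. Let $\bar A=A/{\sim_1}$, and write $\bar w$ for the *projection* of $w$ to $\bar A^+$.

Let $G_k$ be the graph with vertex set $\bar A^k$ in which each word of length $k+1$ is an edge from its prefix to its suffix, labeled by its last letter. A word $u$ with $|u|\geq k$ defines a path $\mathrm{path}(u)$ through the successive factors of $\bar u$.

Let $\approx$ be the intersection of all finite-index congruences on paths for which the loops at each vertex form a monoid of $\mathbf W$. Define $\eta_k(u)=\bar u$ if $|u|<k$. Otherwise, let $\eta_k(u)$ be the $\approx$-class of $\mathrm{path}(u)$, which includes its end vertices. The next lemma is essentially Tilson's delay theorem [16].

**Lemma 13.** *The map $\eta_k$ is a computable $\mathsf L\mathbf W$-morphism. Every $\sim_1$-invariant $\mathsf L\mathbf W$-morphism is determined by some $\eta_m$.*

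*Proof.* The index of the congruences above has a computable bound, by induction on the set of allowed intermediate vertices. Indeed, when a vertex $o$ is added, a new path consists of a path to $o$, loops at $o$, and a path from $o$, all using only the previous intermediate vertices. These loops generate a monoid of $\mathbf W$ with boundedly many generators. Hence $\approx$ has finite index and is computable.

The kernel of $\eta_k$ is a congruence. If $\eta_k(z)$ is idempotent, then $\eta_k(zA^+z)$ divides the monoid of loops at the last vertex of $\mathrm{path}(z)$. So $\eta_k$ is an $\mathsf L\mathbf W$-morphism.

Let $\mu:\bar A^+\to S\in\mathsf L\mathbf W$ and $m=|S|+1$. Each vertex $v$ of $G_m$ has a shortest nonempty prefix $v'$ such that $\mu(v')e_v=\mu(v')$ for some idempotent $e_v$. For an edge $va=bw$, minimality gives $bw'=v't$ for some word $t$. Send this edge to $e_v\mu(t)e_w$, and extend to paths. Loops at $v$ are sent into $e_vSe_v\in\mathbf W$, so $\approx$-equivalent paths have equal images. The idempotents can be absorbed from left to right, so the end vertices and the image of $\mathrm{path}(u)$ determine $\mu(u)$. ∎

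**Lemma 14.** *One can compute $k$ with the following property. For every $m$, there are a transducer $\varphi$ from $A$ to $A$ and a functor $\Phi$ from paths of $G_k$ to paths of $G_m$ such that:*

1. *Blocks have bounded length, and $\lambda$ is a $\sim_1$-invariant $\mathsf L\mathbf I$-morphism. The output map $\theta$ ignores contexts, is constant on long words, and preserves each $\sim_i$. Moreover, $\alpha\circ\varphi=\alpha$.*
2. *Let $|u|\geq k$, and assume that $l=1$ or that $x$ is long enough. The projection of $\varphi_{l,r}(xuy)$ is $pwq$, where $w$ is the label of $\Phi(\mathrm{path}(u))$ and $p$ ends with the first vertex of that path. The words $p,q$ depend only on $l,r,\bar x,\bar y$ and the end vertices of $\mathrm{path}(u)$.*

*Proof.* Let $d=|\tau(A^+)|+1$. All choices of positions below depend only on projections.

*The blocks.* Consider the positions at which a factor of length $2d$ starts. Such a position is *periodic* if this factor has a period at most $d$, and *aperiodic* otherwise. Two aperiodic positions with the same factor are at distance more than $d$.

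Go through the aperiodic factors in a fixed order. For each one, select all its occurrences that are at distance more than $d$ from those selected earlier. Selected positions are then at pairwise distance more than $d$, and every aperiodic position is within distance $d$ of a selected one. The $d$ letters starting at a selected position form a *short block*.

A *run* is a maximal interval of periodic positions. By the Fine–Wilf theorem, all factors of length $2d$ starting in a run have the same least period, which is a period of the whole factor they cover. If a run has at least $d+d^2$ positions, its positions $d+1,\dots,d+d^2$ form a *long block*.

Short and long blocks are pairwise disjoint. Every other letter is a block by itself. Whether a gap is a cut depends only on the $R_0$ letters on each side, for a computable $R_0$. Let $\lambda$ record the projections of the prefix and suffix of length $R_0$.

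*The output.* A projected word $c$ of length $d$ factors as $c_1c_2c_3$, with $c_1,c_2$ nonempty and $\tau(c_1c_2)=\tau(c_1)$. The same holds for a word of length $d^2$ whose least period $\ell$ is at most $d$. In that case we compare the prefixes of lengths $\ell,2\ell,\dots,d\ell$, so that $\ell$ divides $|c_2|$.

In both cases, $c^\circ=c_1c_2^{m+1}c_3$ has the same type as $c$ and length at least $m$. In the second case it still has period $\ell$. On words projecting to $c$, let $\theta$ be the map of Lemma 11 into the words projecting to $c^\circ$. Let $\theta$ fix all other words of length at most $d^2$, and be constant on longer ones. This proves (1).

*The functor.* Say that a block emits its output at its last position. Let $h=d^2+4d$ and $R=h+R_0$.

**Claim.** At a gap with at least $R$ letters on each side, the projected output emitted so far has length at least $m$. Its last $m$ letters depend only on the $2R$ surrounding projected letters.

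Let $g$ be the position just before the gap. If a short or long block lies within the last $h$ positions, then this block and the later ones emit at least $m$ letters. These letters are determined by the window.

Otherwise, no position of $[g-h+1,\,g-d+1]$ is selected. So $[g-h+d+1,\,g-2d+1]$ lies in a run. This run has a long block, which ends by position $g-2d$, and the later positions of the run are copied. The output emitted up to position $g-2d+1$ therefore ends with a periodic word of length at least $m$. Its period and its last period can be read in the window, as can the remaining output. This proves the claim.

The claim also holds for $\varphi_{l,r}(xuy)$, at gaps of $u$ with $R$ letters of $u$ on each side, provided that $|x|\geq m+d^2$. The only new case is that the long block starts in the left context. Then the run covers $x$, and at least $m$ letters of the periodic word are copied.

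Let $k=2R$. For a vertex $v$ of $G_k$, let $\Phi(v)$ be the word of length $m$ given by the claim at its middle gap. Send an edge from $v$ to $v'$ to the path from $\Phi(v)$ labeled by the projected output of its middle position. By the claim, this path ends at $\Phi(v')$. In $xuy$, the positions of $u$ other than the first $R$ and the last $R$ are the middle positions of the edges of $\mathrm{path}(u)$. This proves (2). ∎

In the next statement, all towers keep the equivalences attached to their levels.

**Proposition 15.** *Let $\mathcal T$ be a local tower with trivial base, and let $k$ be given by Lemma 14.*

1. *Assume that $\mathbf V_1=\mathbf W$. Let $(\kappa_2,\dots,\kappa_n)$ be $(\alpha\times\eta_k)$-optimal for the tower with base $\eta_k$ and operators $\mathsf L\mathbf V_2,\dots,\mathsf L\mathbf V_n$. Then $(\eta_k,\kappa_2,\dots,\kappa_n)$ is $\alpha$-optimal for $\mathcal T$.*
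2. *Assume that $\mathsf L\mathbf V_1=\mathbf Z ⓜ\mathsf L\mathbf W$ with $\mathbf Z\in\{\mathbf K,\mathsf L\mathbf I\}$. Every $\alpha$-optimal chain for the tower with base $\eta_k$ and operators $\mathbf Z,\mathsf L\mathbf V_2,\dots,\mathsf L\mathbf V_n$ is $\alpha$-optimal for $\mathcal T$.*

*Proof.* In both cases, the new levels are contained in the corresponding levels of $\mathcal T$, so we do obtain chains for $\mathcal T$.

Fix a resolution $(\mu_i)$ of $\mathcal T$. By Lemma 13, choose $m$ such that $\eta_m$ determines $\mu_1$ in case 1, and $\mu_1$ is $\mathbf Z$-over $\eta_m$ in case 2. Using Lemma 2, we see that $(\eta_m,\mu_2,\dots,\mu_n)$ is a resolution of the tower with base $\eta_m$ and operators $\mathsf L\mathbf V_2,\dots,\mathsf L\mathbf V_n$.

Take $\varphi$ and $\Phi$ from Lemma 14. The functor $\Phi$ sends loops to loops, so it preserves $\approx$. Hence $\eta_m(\varphi_{l,r}(xuy))$ depends on $u$ only through $\eta_k(u)$, if $l=1$ or $x$ is long. In particular, $\eta_k$ determines $\eta_m\circ\varphi$, and the syntactic morphism of each $\eta_m\circ\varphi_{l,r}$ is $\mathsf L\mathbf I$-over $\eta_k$. Lemma 3 now shows that, for $i\geq2$, the map $\mu_i\circ\varphi$ belongs to the corresponding level of the new tower.

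In case 1, let $\rho^\circ$ be the map for $(\kappa_i)$ and $(\mu_i\circ\varphi)$. It preserves $\eta_k$, so $\rho=\varphi\circ\rho^\circ$ has the required properties.

In case 2, the same choice works once we show that the syntactic morphism of the $\sim_1$-invariant map $\mu_1\circ\varphi$ is $\mathbf Z$-over $\eta_k$. Let $z,u$ lie in a common fiber of $\eta_k$, and let $v$ be their common projected suffix of length $k$. Reading $z$, $u$ or $z^2$ from $v$ gives three $\approx$-equivalent loops. Let $P$ and $Q$ label the images of the first two under $\Phi$. The word $P$ is nonempty, since blocks have bounded length.

Choose $j$ large, with $\mu_1(P^j)$ idempotent. Then $P^j$ and $P^jQ$ lie in a common fiber of $\eta_m$. Hence $\mu_1(P^jQ)=\mu_1(P^j)$ if $\mathbf Z=\mathbf K$, and $\mu_1(P^jQP^j)=\mu_1(P^j)$ if $\mathbf Z=\mathsf L\mathbf I$.

By Lemma 14(2), the projection of $\varphi(xz^{j+1}uz^{j'}y)$ is $pP^jQP^{j'}q$ for all $j'\geq0$. Deleting $u$ deletes $Q$ and changes nothing else. Taking $j'=0$ for $\mathbf K$ and $j'=j$ for $\mathsf L\mathbf I$ proves the assertion. ∎

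#### Step 3: a one-sided first level

**Proposition 16.** *Computing optimal chains for a tower with operators $\mathbf K,\mathsf L\mathbf V_2,\dots,\mathsf L\mathbf V_n$ reduces to the same problem for the tower with the same base and operators $\mathsf L\mathbf V_2,\dots,\mathsf L\mathbf V_n$.*

*Proof.* By Lemma 2, the shorter tower has the same levels $\mathcal C_2,\dots,\mathcal C_n$. Assume that $\alpha$ determines the base $\eta$. Let $(\delta_2,\dots,\delta_n)$ be an $\alpha$-optimal chain on $A^+$ for the shorter tower.

As in Step 1, we treat $X=\eta^{-1}(s)$ with $I=I_s$. We are given an optimal chain $(\beta_i)$ on $\eta^{-1}(N\setminus I)$, with $\beta_1$ determining $\eta$. Give $\varepsilon$ a fresh value under the $\beta_i$ and $\delta_i$.

A *piece* is a word $ua$ with $u\in A^*$, $\eta(u)\notin I$ and $a\in A$. Its *token* is $(\beta_1(u),\dots,\beta_n(u),\alpha(u),a)$, and has value $\alpha(ua)$. Two tokens are $\sim'_i$-equivalent if they agree on $\beta_1,\dots,\beta_i$ and their letters are $\sim_i$-equivalent. Let $\tau$ be the type morphism of the token alphabet, and let $d$ exceed the size of its image.

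From $w\in X$, repeatedly remove the shortest prefix with value in $I$, at most $d$ times. We obtain either fewer than $d$ pieces followed by a *remainder* with value outside $I$, or $d$ pieces followed by a *tail*. Let $\kappa_i(w)$ list the $\sim'_i$-classes of the tokens. It also records $\beta_i$ of the remainder or, when $i\geq2$, $\delta_i$ of the tail. Thus $\kappa_1$ ignores the tail.

*This is a chain.* Extend $\kappa_i$ by a constant outside $X$. It is $\sim_i$-invariant and has regular level sets. Let $F=\eta^{-1}(f)$ be a fiber, $z\in F$ and $u\in F\cup\{\varepsilon\}$, and consider $xz^d\cdot zu\cdot y$.

If $f\in I$, all $d$ removals end within $xz^d$. If $f\notin I$, no removal ends in the factor $z^du$ that follows $xz$, and the value of the current piece after this factor is independent of $u$. In both cases, $zu$ lies inside the tail, the remainder, or the first component of one piece. The rest of the factorization is independent of $u$.

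Let $\nu$ be a $\mathcal C_i$-morphism determining $\beta_1,\dots,\beta_i$, and also $\delta_i$ if $i\geq 2$. Then $\kappa_i(xz^{d+1}uy)$ depends on $u$ only through $\nu(zu)$. For $i=1$, we have $\nu(zu)=\nu(z)$ when $\nu(z)$ is idempotent, so the syntactic morphism of $\kappa_1$ is $\mathbf K$-over $\eta$.

For $i\geq2$, let $\nu$ be $\mathsf L\mathbf V_i$-over a $\mathcal C_{i-1}$-morphism $\eta^*$ that determines $\eta$. Take a fiber $F^*$ of $\eta^*$ and $z\in F^*$ idempotent for both $\nu$ and the syntactic morphism of $\kappa_i$. The syntactic image of $zF^*z$ is then a quotient of $\nu(zF^*z)\in\mathbf V_i$. So each $\kappa_i$ is a $\mathcal C_i$-map.

*This chain is optimal.* Fix a resolution $(\mu_i)$. Let $\rho_0$ and $\rho_1$ be the corresponding maps for $(\beta_i)$ and $(\delta_i)$, both fixing $\varepsilon$. Let $\sigma$ send each token to $\rho_0(u)a$, for one piece $ua$ with that token. Let $c$ be the token word of $w$.

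If $w$ has a remainder $u$, put $\rho(w)=\sigma(c)\rho_0(u)$. This has the required properties.

Suppose that $w$ has a tail $t$. In the $\sim'_1$-class of $c$, fix a word $c_1c_2c_3$ with $c_1,c_2$ nonempty and $\tau(c_1c_2)=\tau(c_1)$. Fix $j$ such that $z=\sigma(c_2)^j$ is idempotent under $\mu_1$ and $\eta$. Lemma 11 gives $\theta(c)\sim'_1c_1c_2^jc_3$. Put
$$\rho(w)=\sigma(\theta(c))\,\rho_1(t).$$
This preserves $\alpha$, and $\kappa_i$ determines $\mu_i\circ\rho$ for $i\geq2$. For $i=1$, we have $\mu_1(\rho(w))=\mu_1(\sigma(c_1)zv)$ with $v=\sigma(c_3)\rho_1(t)$. We must show that $\mu_1(zv)$ does not depend on $t$.

Let $p=\eta(\sigma(c_1))$ and $f=\eta(z)$. Both are $\mathscr J$-equivalent to $s$, and $pf=p$. So $f=kp$ for some $k$. Hence $\eta(zv)=ks$ is independent of $t$, and it is $\mathscr R$-equivalent to $f$.

Let $v'$ be another word with $\eta(zv')=\eta(zv)$. Choose $y$ with $\eta(zvy)=f$. As $\mu_1$ is $\mathbf K$-over $\eta$, we have $\mu_1(zvy)=\mu_1(z)$. The words $g=yzv$ and $g'=yzv'$ lie in a common fiber of $\eta$. They satisfy $\mu_1(zvg)=\mu_1(zv)$ and $\mu_1(zvg')=\mu_1(zv')$. If $\mu_1(g^\omega)$ is idempotent, then
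$$\mu_1(zv)=\mu_1(zvg^\omega)=\mu_1(zvg^\omega g')=\mu_1(zvg')=\mu_1(zv').\qquad∎$$

#### End of the proof

We prove Proposition 10 by induction on $n$. For $n=0$, the empty chain is optimal. For $n\geq1$, Proposition 12 lets us assume that the base is trivial. There are three cases.

*First case: $n=1$ and $\mathsf L\mathbf V_1$ has decidable covering.* Call $P\subseteq M$ *avoidable* if some $\mathsf L\mathbf V_1$-map on $\bar A^+$ has no level set meeting the projections of all the languages $\alpha^{-1}(s)$, $s\in P$. This is decidable. Enumerate the $\mathsf L\mathbf V_1$-morphisms on $\bar A^+$ until one witnesses this for all avoidable sets at once. Let $\kappa_1$ be its composition with the projection.

For each level set $H$ of $\kappa_1$, the set $\alpha(H)$ is not avoidable. So every $\mathcal C_1$-morphism has a level set containing words with all the values in $\alpha(H)$. Sending $H$ into that level set, with $\alpha$ preserved, defines $\rho$.

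*Second case: $\mathbf V_1$ is effectively locally finite.* Apply Proposition 15(1) and induction.

*Third case: $\mathsf L\mathbf V_1=\mathbf Z ⓜ\mathsf L\mathbf W$.* Our hypotheses are invariant under reversal of words, so we may assume that $\mathbf Z\neq\mathbf D$. Apply Proposition 15(2). If $\mathbf Z=\mathsf L\mathbf I$, the new tower is local and its first pseudovariety is $\mathbf I$. It is handled by Proposition 12 and the second case. If $\mathbf Z=\mathbf K$, apply Proposition 16 and induction.

This completes the proof of Proposition 10 and of Theorem 7. ∎

## 7 Conclusion

We proved that covering transfers from $\mathsf L\mathbf V$ to $\mathsf L\mathbf V ⓜ\mathcal C$, for every $\mathbf V$ and every class $\mathcal C$ built from a finite basis by admissible orbit operators. The same parsing argument describes all the classes $\mathsf L\mathbf V ⓜ\mathcal C$ in terms of languages.

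The results have limits. Only the outermost operator is arbitrary, and we do not determine exactly which pseudovarieties may occur below it. Infinite bases of group languages are not treated. We have not analyzed the complexity of the algorithm. Finally, Theorem 6 uses an inverse substitution, and it would be pleasant to derive from it a syntax of regular expressions for $\mathrm{TL}(\mathcal C)$.
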